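\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\curl}{\operatorname{\bf curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Wh}{\widehat W}
\newcommand{\ls}{\lesssim}

\begin{document}

\begin{center}
{\large\bf BDDC and FETI-DP Preconditioners for Maxwell's Equations with Two
Arbitrary Jump Coefficients: Upper and Lower Bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study BDDC and FETI-DP preconditioners for edge element discretizations of
$\curl(\alpha\curl u)+\beta u=f$ in three dimensions. The known polylogarithmic
bounds depend on the relation between $\alpha$ and $\beta$. We show that no
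scaling of the usual kind removes this dependence: for a single inclusion and a
bounded number of face constraints, the BDDC condition number is at least of
order $H/h$. We then construct BDDC and FETI-DP preconditioners with condition
number at most $C(1+\log(H/h))$ for arbitrary positive values of both
coefficients on the subdomains. They use one local Dirichlet problem per
subdomain edge and $O(1+\log(H/h))$ primal constraints per subdomain, chosen
independently of the coefficients. For such constraints and a local averaging,
this number is optimal up to a factor $\log\log(H/h)$. The main tool is a
splitting of tangential traces which, by a discrete regular decomposition, is
stable for every ratio $\alpha/\beta$.
\end{abstract}

{\bf AMS(MOS) subject classification}. 65N30, 65N55

\tableofcontents

\section{Introduction}

Implicit time stepping for Maxwell's equations or the eddy current model leads
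to the following problem: find $u\in H_0(\curl;\Omega)$ such that
\begin{equation}\label{problem}
\int_\Omega(\alpha\curl u\cdot\curl v+\beta\,u\cdot v)\,dx=\int_\Omega f\cdot v\,dx
\qquad\forall v\in H_0(\curl;\Omega).
\end{equation}
The coefficients describe different material properties and jump independently.
In an iron part, for instance, $\alpha$ is much smaller and $\beta$ much larger
than in the surrounding medium. The BDDC \cite{Doh} and FETI-DP \cite{Far}
methods are standard solvers for problems with jumps. For scalar elliptic
equations their condition numbers are at most $C(1+\log(H/h))^2$ for any
coefficient that is constant on each subdomain \cite{TW}. Here $H$ and $h$ are
the sizes of the subdomains and of the elements. Coefficient-independent bounds
are also known for \eqref{problem} in two dimensions \cite{Cal}.

In three dimensions the unknowns on subdomain edges and faces are strongly
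coupled. Toselli \cite{Tos} introduced a change of basis with two primal
constraints per edge, and obtained a bound with four logarithms when only one
coefficient jumps. Dohrmann and Widlund \cite{DW} weakened the assumptions and
removed two logarithms by means of the deluxe scaling. Both bounds contain a
factor that grows with $\beta H^2/\alpha$. Adaptive coarse spaces
\cite{PD,Zam,BDNT} guarantee a prescribed condition number, but their dimension
is determined by eigenvalue problems that depend on the coefficients. Other
preconditioners have been analyzed through weighted decompositions in
\cite{HSZ,Hu2}. These works leave the following question: is there a BDDC or
FETI-DP method for \eqref{problem} with a small coarse space and a
polylogarithmic bound for \emph{all} values of $\alpha$ and $\beta$ on the
subdomains?

We answer this question for convex polyhedral subdomains. The answer is negative
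for every BDDC method that computes the averaged values on the subdomain edges
from edge values alone, as is done in \cite{Tos,DW}. It becomes positive when
the averaging on an edge also uses the jumps across the adjacent faces, and the
primal constraints are graded toward the vertices. The bound then contains a
single logarithm. A second lower bound shows that, for a local averaging, no
fixed number of coefficient-independent constraints is enough.

Our starting point is the work of Hu \cite{Hu1} on discrete regular
decompositions that inherit zero values on faces and edges, developed for the
preconditioner of Hiptmair and Xu \cite{HX}. There, following \cite{Tos}, the
tangential component along an edge is written as the derivative of a nodal
function plus a coarse remainder. The first part is lifted as a gradient and the
second as a regular field. Decompositions are joined at a vertex under
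conditions on certain functionals, which compare the primitive at the vertex
with its mean on an edge \cite[Sections 5 and 6]{Hu1}. We apply this idea at
every dyadic distance from a vertex, on faces as well as on edges, and we take
the resulting functionals as primal constraints. The formula that joins the
local potentials is a discrete form of the classical \v Cech--de~Rham
construction; see \cite{FW} for its use with finite elements.

Section 2 fixes the setting, and Section 3 states the results. Section 4
contains the regular decomposition and an extension lemma. The preconditioners
are constructed and analyzed in Section 5, and the lower bounds are proved in
Section 6.

\section{Preliminaries}

\subsection{Subdomains and meshes}

Let $\Omega\subset\mathbb R^3$ be a Lipschitz polyhedron, divided into
subdomains $\Omega_i$. The closures of two subdomains are disjoint or meet in a
common vertex, edge or face. Each $\Omega_i$ has diameter at most $H$ and is the
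image of one of finitely many fixed convex polyhedra under a map
$x\mapsto HB_ix+b_i$, with $\|B_i\|$ and $\|B_i^{-1}\|$ uniformly bounded.
Shape-regular tetrahedra, prisms and boxes are examples. The letters $\vv$, $E$
and $F$ denote vertices, closed edges and closed faces of subdomains. The union
of the faces is the skeleton $\Gamma$, and the union of the edges is the wire
basket.

The subdomains are resolved by a conforming, shape-regular and quasi-uniform
tetrahedral mesh. Its vertices are called nodes and its edges fine edges. We let
$h$ be the smallest distance between two nodes of one subdomain, and set
$$\Lambda=1+\log(H/h).$$
We assume that no fine edge joins two subdomain vertices and that some fine edge
is not contained in $\Gamma$. Each fine edge $e=[a,b]$ is oriented from $a$ to
$b$, in such a way that \emph{$b$ is never a subdomain vertex}.

We write $x\ls y$ if $x\le Cy$, where $C$ depends only on the shape and
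uniformity constants above. In particular, $C$ is independent of $h$, $H$, the
number of subdomains and the coefficients. The notation $x\approx y$ means
$x\ls y\ls x$.

\subsection{Edge and nodal element spaces}

For a subdomain $D$, let $V_h(D)$ be the lowest order N\'ed\'elec space, with
degrees of freedom $u(e)=\int_eu\cdot t\,ds$. The tangential trace of $u$ on a
face is denoted by $u_\tau$. Let $Z_h(D)$ be the space of continuous piecewise
linear functions, with nodal interpolation $I_h$; the same notation is used on
faces and edges. For a function $g$ and $e=[a,b]$ we put
$$dg(e)=g(b)-g(a),$$
so that $dg(e)$ are the degrees of freedom of $\nabla I_hg$. For $\ell\ge0$
define
$$\|u\|_{(\ell)}^2=\|u\|_{0,D}^2+\ell^2\|\curl u\|_{0,D}^2 .$$
On an element $K$, scaling gives $\|u\|_{0,K}^2\approx h\sum_{e\subset K}u(e)^2$
and $\|\curl u\|_{0,K}\ls h^{-1}\|u\|_{0,K}$. Hence
\begin{equation}\label{dof}
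\|u\|_{(\ell)}^2\ls \ell^2h^{-1}\sum_eu(e)^2\qquad(\ell\ge h).
\end{equation}

\subsection{Dual-primal preconditioners}

Let $\alpha=\alpha_i>0$ and $\beta=\beta_i>0$ be constant on $\Omega_i$. Let
$W_i$ consist of the functions in $V_h(\Omega_i)$ whose degrees of freedom on
$\partial\Omega$ vanish. On $W=\prod_iW_i$ we use the inner product
$a(\cdot,\cdot)$ with norm
$$\|w\|_a^2=\sum_i\big(\alpha_i\|\curl w_i\|_{0,\Omega_i}^2
+\beta_i\|w_i\|_{0,\Omega_i}^2\big).$$
For an interior face $F=\partial\Omega_i\cap\partial\Omega_j$, $i<j$, the jump
$[w]_F$ is the family of numbers $w_i(e)-w_j(e)$, $e\subset F$. The functions
without jumps form the conforming space $\Wh$.

A \emph{primal constraint} attached to a face or an edge $X$ is a linear
functional of the degrees of freedom on $X$. A set of such constraints defines
the space $\Wt$ of all $w\in W$ for which each functional takes the same value
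on all subdomains containing its $X$. Thus $\Wh\subset\Wt\subset W$.

An \emph{averaging} is a linear map $\M:\Wt\to\Wh$ that is the identity on $\Wh$
and for which $w-\M w$ is always discrete harmonic. The latter means that
$w-\M w$ is $a$-orthogonal to the functions with zero degrees of freedom on
$\Gamma$. We say that $\M$ is
\begin{itemize}
\item of \emph{wire basket type} if $\M w=w$ on the wire basket whenever $w$ is
single-valued there;
\item \emph{local} if, for each edge $E$, we have $\M w=w$ on $E$ whenever
$[w]_F=0$ for all interior faces $F\supset E$.
\end{itemize}
An averaging that acts edge by edge and face by face has both properties. This
is so with or without the change of basis of \cite{Tos,DW}, and for any scalar
or matrix weights, including the deluxe weights.

Let $A$ and $\widetilde A$ be the matrices of $a$ on $\Wh$ and $\Wt$. The BDDC
preconditioner is $\M\widetilde A^{-1}\M^T$, and we denote the condition number
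of $\M\widetilde A^{-1}\M^TA$ by $\kappa$. Let $J$ be the jump operator from
$\Wt$ onto its range, and define a right inverse $R$ of $J$ by $RJw=w-\M w$. The
FETI-DP method preconditions $J\widetilde A^{-1}J^T$ by $R^T\widetilde AR$; we
denote its condition number by $\kappa'$. The next lemma is standard (cf.\
\cite{MDT,PD}).

\begin{lemma}\label{abstract}
We have $\kappa=\|\M\|_a^2$ and $\kappa'\le\|I-\M\|_a^2$.
\end{lemma}

\begin{proof}
The preconditioned BDDC operator is $\M\M^*$, where $\M^*$ is the $a$-adjoint.
Its largest eigenvalue is $\|\M\|_a^2$. For $u\in\Wh$ we have
$\|u\|_a^2=a(u,\M^*u)$, so $\|\M^*u\|_a\ge\|u\|_a$. If $u$ vanishes on $\Gamma$,
then $\M^*u=u$. The smallest eigenvalue is therefore $1$.

The quadratic form of $(J\widetilde A^{-1}J^T)^{-1}$ at $\delta$ is
$\min\{\|w\|_a^2:w\in\Wt,\ Jw=\delta\}$. The number $\|R\delta\|_a^2$ lies
between this minimum and $\|I-\M\|_a^2$ times it.
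\end{proof}

\section{Main results}

The first theorem gives preconditioners that are robust in both coefficients.
The constraints and the averaging are defined in Section 5.

\begin{theorem}\label{upper}
There is a set of primal constraints, independent of the coefficients and with
$O(\Lambda)$ constraints on each face and edge, with the following property. For
all $\alpha_i,\beta_i>0$, the local averaging \eqref{average} satisfies
\begin{equation}
\kappa\ls 1+\log(H/h)\qquad\mbox{and}\qquad\kappa'\ls 1+\log(H/h).
\end{equation}
\end{theorem}

\begin{remark}
One application of this averaging requires, for each edge $E$, a Dirichlet
problem for \eqref{problem} on the union of the subdomains containing $E$. These
problems replace the face and edge problems of the deluxe scaling, and are
larger than the face problems by a bounded factor. It also requires scalar
two-dimensional Neumann problems with $O((H/h)^2)$ unknowns in total per face.
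No eigenvalue problem is solved.
\end{remark}

The method differs from those of \cite{Tos,DW} in the averaging and in the
number of constraints. The next two theorems show why both are changed.

\begin{theorem}\label{lower1}
Suppose that $\Omega_1$ has an edge not contained in $\partial\Omega$, and let
\begin{equation}\label{iron}
(\alpha_1,\beta_1)=(h^2,1),\qquad(\alpha_i,\beta_i)=(H^2,h^2/H^2)\quad(i\ne1).
\end{equation}
Take any set of primal constraints of which at most $m$ are attached to faces of
$\Omega_1$. Then every averaging of wire basket type satisfies
\begin{equation}
\kappa\gtrsim\frac{1}{m+1}\,\frac Hh .
\end{equation}
\end{theorem}

\begin{remark}
In Theorem \ref{lower1} the constraints may depend on the coefficients, and any
number of them may be attached to edges. An adaptive choice of primal
constraints with such an averaging therefore needs at least of order $H/h$ face
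constraints to keep $\kappa$ bounded.
\end{remark}

\begin{theorem}\label{lower2}
Suppose that $\bar\Omega_1\cap\bar\Omega_2$ is an edge and
$\bar\Omega_2\subset\Omega$. Fix a set of primal constraints of which at most
$m$ are attached to faces and edges of $\Omega_1$. Then there are coefficients
for which every local averaging satisfies
\begin{equation}
\kappa\gtrsim\Lambda^{-1}(H/h)^{1/(2m+2)} .
\end{equation}
\end{theorem}

\begin{remark}
For coefficient-independent constraints and a local averaging, a uniform bound
by any fixed power of $\Lambda$ thus forces
$m\gtrsim\log(H/h)/\log\log(H/h)$ as $H/h\to\infty$. We do not decide whether a
bounded number of coefficient-dependent constraints can suffice.
\end{remark}

\section{A regular decomposition and an extension from a face}

In this section $D$ is one subdomain, and lengths are scaled so that $H=1$. Put
$$\varrho(x)=h+\dist(x,\{\mbox{vertices of }D\}).$$
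A function \emph{lives at scale $r$} if $\varrho\approx r$ on its support. We
use the edge lemma \cite[Lemma 4.16]{TW}: for every edge $E$ of $D$,
\begin{equation}\label{edge}
\|f\|_{0,E}^2\ls\Lambda\|f\|_{1,D}^2\qquad(f\in Z_h(D)).
\end{equation}

\subsection{The regular part near faces, edges and vertices}

The decomposition below is the standard one for convex domains (cf.\
\cite{HX,Hu1}). We need weighted bounds for the traces of its regular part.

\begin{lemma}\label{regular}
Every $u\in V_h(D)$ can be written as $u=\nabla p+z$, with $p\in Z_h(D)$ and
$z\in V_h(D)$, so that for each edge $E$ of $D$
\begin{gather}
\|p\|_{1,D}+\|z\|_{0,D}\ls\|u\|_{0,D},\qquad
\|z_\tau\|_{0,\partial D}^2\ls\|u\|_{0,D}\|\curl u\|_{0,D},\label{reg1}\\
\|\varrho^{-1}z\|_{0,D}^2+\|\varrho^{-1/2}z_\tau\|_{0,\partial D}^2
+\Lambda^{-1}\|z\cdot t\|_{0,E}^2\ls\|\curl u\|_{0,D}^2.\label{reg2}
\end{gather}
\end{lemma}

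\begin{proof}
Let $\psi$ be the component of $u$ that is $L^2$-orthogonal to $\nabla H^1(D)$.
Then $\|\psi\|_{0,D}\le\|u\|_{0,D}$, and $\psi$ has mean zero. Since $D$ is
convex, $\|\psi\|_{1,D}\ls\|\curl u\|_{0,D}$ by \cite[Theorem 2.17]{ABDG} and
the Poincar\'e inequality. As $\curl\psi$ is piecewise constant, the edge
interpolant $z$ of $\psi$ is defined and
$\|\psi-z\|_{0,D}\ls h\|\psi\|_{1,D}$ \cite[Lemma 4.6]{Hip}. Moreover
$\curl z=\curl u$, so $u-z=\nabla p$ for some $p\in Z_h(D)$ of mean zero.

Let $\psi_h\in Z_h(D)^3$ be the Scott--Zhang interpolant \cite{SZ} of $\psi$,
and put $s=z-\psi_h$. Using $h\|\curl u\|_{0,D}\ls\|u\|_{0,D}$, we get
$$\|\psi_h\|_{1,D}+h^{-1}\|s\|_{0,D}\ls\|\curl u\|_{0,D},\qquad
\|\psi_h\|_{0,D}+\|s\|_{0,D}\ls\|u\|_{0,D}.$$
This gives the first bound in \eqref{reg1}. The remaining bounds hold for $s$ in
place of $z$, by elementwise inverse inequalities and $\varrho\ge h$.

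For $\psi_h$ we use the trace inequality
$\|\psi_h\|_{0,\partial D}^2\ls\|\psi_h\|_{0,D}\|\psi_h\|_{1,D}$, the edge lemma
\eqref{edge}, and Hardy's inequality
$\|\varrho^{-1}\psi_h\|_{0,D}\ls\|\psi_h\|_{1,D}$. Finally, the trace theorem in
$W^{1,1}(D)$ and Hardy's inequality give
$$\int_{\partial D}\varrho^{-1}|\psi_h|^2
\ls\big\|\varrho^{-1}|\psi_h|^2\big\|_{W^{1,1}(D)}\ls\|\psi_h\|_{1,D}^2 .$$
\end{proof}

\subsection{Products and their extension from a face}

We first record two product estimates on an element $K$. If $|g|\ls1$ and
$|\nabla g|\ls1/r$, then for linear $f$
\begin{equation}\label{prod0}
\|I_h(gf)\|_{0,K}\ls\|f\|_{0,K},\qquad
|I_h(gf)|_{1,K}\ls|f|_{1,K}+r^{-1}\|f\|_{0,K}.
\end{equation}
The same holds on a triangle. Next, let $u$ be an edge element function and let
$y(e)=\omega(e)u(e)$, where $|\omega(e)|\le M_0$ and
$|\omega(e)-\omega(e')|\le hM_1$ for the edges $e,e'$ of $K$. Then
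\begin{equation}\label{prod1}
\|y\|_{0,K}\ls M_0\|u\|_{0,K},\qquad
\|\curl y\|_{0,K}\ls M_0\|\curl u\|_{0,K}+M_1\|u\|_{0,K}.
\end{equation}
For the second bound, fix an edge $e_0$ of $K$ and apply the inverse inequality
to $y-\omega(e_0)u$.

A fine edge is called \emph{inner} to a face $F$ if it lies in $F$ but not in
$\partial F$.

\begin{lemma}\label{face}
Let $F$ be a face of $D$, let $\ell\ge h$ and $h\le r\ls1$. Suppose that
$f\in Z_h(F)$ lives at scale $r$ and that $g$ is a Lipschitz function on $D$
with $|\nabla g|\ls1/\varrho$. Then there is $y\in V_h(D)$, living at scale $r$,
such that
$$y(e)=f(a)\,dg(e)\quad\mbox{for $e=[a,b]$ inner to $F$},\qquad
y(e)=0\quad\mbox{for all other }e\subset\partial D,$$
and
\begin{equation}\label{faceest}
\|y\|_{(\ell)}^2\ls\Big(\ell+\frac{\Lambda\ell^2}{r}\Big)N_r(f),\qquad
N_r(f):=r^{-2}\|f\|_{0,F}^2+|f|_{1,F}^2 .
\end{equation}
\end{lemma}

\begin{proof}
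The proof has three steps.

{\bf Step 1}: A bound near $\partial F$.

Extend $f$ to the plane of $F$, boundedly in $L^2$ and in $H^1$. On every line
of this plane, the squared $L^2$ norm of the extension is
$\ls\|f\|_{0,F}\|f\|_{1,F}\ls rN_r(f)$. Write $\sigma=\dist(\cdot,\partial F)$.
Integration over the lines parallel to each edge of $F$ gives
\begin{equation}\label{lines}
\|f\|_{0,\partial F}^2\ls rN_r(f),\qquad
\int_F\frac{f^2}{h+\sigma}\ls\Lambda rN_r(f).
\end{equation}

{\bf Step 2}: Extend $f$ into a layer of thickness $\varepsilon=\min(\ell,r)$.

Let $\rho(x)=\dist(x,F)$, and let $\rho'(x)$ be the distance from $x$ to the
union of the other faces of $D$. Define
$$\theta=\Big(1-\frac{2\rho}{\min(\varepsilon,\rho')}\Big)_+
\quad\mbox{where }\rho'>0,\qquad\theta=0\quad\mbox{where }\rho'=0 .$$
For a node $a$, let $a^*$ be the nearest point of $F$, and let $\pi(a)$ be a
node of $F$ nearest to $a^*$. Define $\tilde f\in Z_h(D)$ by
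$\tilde f(a)=\theta(a)f(\pi(a))$. It equals $f$ at the interior nodes of $F$ and
vanishes at all other nodes of $\partial D$.

Suppose $\theta(a)>0$. Then $\rho(a)<\rho'(a)/2$, so $a^*$ is interior to $F$,
the vector $a-a^*$ is normal to $F$, and $\varrho(a)\approx\varrho(a^*)$. In
particular, $\tilde f$ lives at scale $r$. From
$\rho'(a)\le\rho(a)+\sigma(a^*)$ we get $\rho(a)<\min(\varepsilon,\sigma(a^*))$.
The shape regularity of $D$ gives $\sigma(a^*)\ls\rho'(a^*)\le2\rho'(a)$.

For a node $c$ of $F$, put $m_c=h+\min(\varepsilon,\sigma(c))$. By the preceding
paragraph, there are $O(m_c/h)$ nodes $a$ with $\theta(a)>0$ and $\pi(a)=c$. Let
$a$ be one of them and $a'$ a neighboring node. Since $0\le\theta\le1$ and
$|\nabla\theta|\le3/\min(\varepsilon,\rho')$, we have
$|\theta(a)-\theta(a')|\ls h/m_c$. Since $F$ is convex, $|\pi(a')-c|\ls h$.
Consequently
$$|\tilde f(a)-\tilde f(a')|^2\ls(h/m_c)^2f(c)^2+|f|_{1,F\cap B(c,Ch)}^2 .$$
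We sum over the nodes and the fine edges, using $m_c\ls\varepsilon$ and
\eqref{lines}. This gives
\begin{align*}
\|\tilde f\|_{0,D}^2&\ls\varepsilon\|f\|_{0,F}^2\le\varepsilon r^2N_r(f),\\
|\tilde f|_{1,D}^2&\ls h^2\sum_c\frac{f(c)^2}{m_c}+\varepsilon|f|_{1,F}^2
\ls\Big(\frac{r^2}{\varepsilon}+\Lambda r\Big)N_r(f).
\end{align*}

{\bf Step 3}: Construct $y$.

Put $y_0(e)=\tilde f(a)\,dg(e)$ for all fine edges $e=[a,b]$ of $\bar D$. By
\eqref{prod1} with $u=\nabla I_hg$,
$$\|y_0\|_{(\ell)}^2\ls r^{-2}\big(\|\tilde f\|_{0,D}^2+\ell^2|\tilde f|_{1,D}^2\big)
\ls\Big(\varepsilon+\frac{\ell^2}{\varepsilon}+\frac{\Lambda\ell^2}{r}\Big)N_r(f).$$
This is bounded as in \eqref{faceest}, because $\varepsilon\le\ell$ and
$\ell^2/\varepsilon\le\ell+\ell^2/r$.

The function $y_0$ has the required values on $\partial D$, except on the fine
edges inner to $F$ with $a\in\partial F$. We correct these degrees of freedom
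and change no others. Each correction is $O(|f(a)|h/r)$. By \eqref{dof} and
\eqref{lines}, the squared norm of the total correction is
$\ls\ell^2r^{-2}\|f\|_{0,\partial F}^2\ls\ell^2r^{-1}N_r(f)$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

We split a tangential trace into a coarse part and one part for each edge. The
splitting does not involve the coefficients, so it is the same on both sides of
a face and can be applied to jumps.

\subsection{A graded partition of unity}

Choose continuous functions $\lambda_\vv\ge0$ on $\Gamma$ with sum one and with
gradients $O(1/H)$ on each face. We require that $\lambda_\vv$ vanish on the
faces and edges not containing $\vv$. On the faces containing $\vv$, we require
$\lambda_\vv=1$ within a distance $\approx H$ of $\vv$. For example, cut each
face into triangles from its centroid, and let $\hat\lambda_\vv$ be the
piecewise linear barycentric coordinates that take equal values at the centroid.
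Then normalize the functions $(\hat\lambda_\vv-1/(2n_*))_+$ to have sum one,
where $n_*$ is the largest number of vertices of a face.

Let $L$ be the least integer with $2^Lh\ge H$. For $0\le k\le L$, let $\eta_k$
be the continuous piecewise linear function with breakpoints $0,h,2h,4h,\dots$
that equals one at $2^kh$ and zero at the other breakpoints. We use two kinds of
indices $\mu$. Each index has a vertex, a scale $r_\mu$, a function $\zeta_\mu$
on $\Gamma$ and a set $\mathcal N_\mu$ of nodes.

(i) For $\mu=\vv$, put $r_\mu=h$,
$\zeta_\mu=\lambda_\vv\,(1-|x-\vv|/h)_+$ and $\mathcal N_\mu=\{\vv\}$.

(ii) For $\mu=(\vv,E,k)$, where $\vv$ is an endpoint of $E$ and $0\le k\le L$,
put $r_\mu=2^kh$. On a face $F\supset E$ with angle $\gamma$ at $\vv$, set
$$\zeta_\mu(x)=\lambda_\vv(x)\,\eta_k(|x-\vv|)\,
\Big(1-\frac{\angle(x-\vv,E)}{\gamma}\Big),$$
and set $\zeta_\mu=0$ on all other faces. Number the nodes of $E$ consecutively
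as $a_0=\vv,a_1,\dots,a_n$, and put
$$\mathcal N_\mu=\{a_j:\ n_k/2\le j\le n_k\},\qquad
n_k=\min(2^k,\lfloor n/2\rfloor).$$

The functions $\zeta_\mu$ are continuous and their sum is one on $\Gamma$. The
set $\mathcal N_\mu$ has $\approx r_\mu/h$ nodes, and $c_\mu(p)$ denotes the
arithmetic mean of $p$ over it. For an edge $E$ define
$$\chi_E=\sum_{\vv\in E}\sum_{k=0}^L\zeta_{(\vv,E,k)} .$$
This function equals one at the interior nodes of $E$. It vanishes at all
vertices, on all other edges and on the faces not containing $E$. Moreover,
$\sum_E\chi_E=1$ at every node of $\Gamma$ that is not a vertex.

Consider a subdomain $D$ and the indices formed from its vertices and edges.
There are $O(1)$ of them at each scale. On $\partial D$, the function
$\zeta_\mu$ has Lipschitz constant $O(1/r_\mu)$. Its support and the set
$\mathcal N_\mu$ lie in $\{\varrho\approx r_\mu\}$, within distance $O(r_\mu)$
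of the vertex of $\mu$. For the analysis we extend $\zeta_\mu$ into $D$ by
$$\zeta_\mu(x)=\max_{x'\in\partial D}\big(\zeta_\mu(x')-C|x-x'|/r_\mu\big)_+ ,$$
with a sufficiently large constant $C$. The extension keeps these properties.
The corresponding extension of $\chi_E$ satisfies
\begin{equation}\label{chi}
|\chi_E|\ls1,\qquad|\nabla\chi_E|\ls1/\varrho\qquad\mbox{in }D.
\end{equation}
Any family of functions with $O(1)$ members living at each scale $2^kh$ has
supports of bounded overlap. We use this without further comment when adding
squared norms.

\subsection{The primal constraints and the splitting of traces}

Let $X$ be a face or an edge. Two indices $\mu,\nu$, possibly equal, are
\emph{neighbors on $X$} if there is a fine edge in $X$ such that each of
$\zeta_\mu,\zeta_\nu$ is nonzero at one of its endpoints. In this case
$r_\mu\approx r_\nu$, and $\mathcal N_\nu$ lies in $X$ within distance
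$O(r_\mu)$ of the vertex of $\mu$. Each index has $O(1)$ neighbors on $X$.

Let $u$ be a family of degrees of freedom on $X$, and let $\zeta_\mu$ be nonzero
at some node of $X$. We define a local potential $q_\mu^Xu$, normalized by
$c_\mu(q_\mu^Xu)=0$.

If $X=E$, then $q_\mu^Eu\in Z_h(E)$ is the primitive of $u\cdot t$.

If $X=F$, consider the fine triangles of $F$ that have a node at which
$\zeta_\mu\ne0$, or a node in $\mathcal N_\nu$ for some neighbor $\nu$ of $\mu$.
Let $B_\mu$ be the smallest closed ball about the vertex of $\mu$ containing
them. Its radius is $\approx r_\mu$. Let $F_\mu$ be the union of the fine
triangles of $F$ that meet $B_\mu$. Then $q_\mu^Fu\in Z_h(F_\mu)$ is the
minimizer of $\|u_\tau-\nabla q\|_{0,F_\mu}$.

The \emph{primal constraints} attached to $X$ are the functionals
\begin{equation}\label{primal}
u\mapsto c_\nu(q_\mu^Xu),\qquad\mu,\nu\mbox{ neighbors on }X.
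\end{equation}
There are $O(\Lambda)$ of them, and linearly dependent ones may be discarded.

For a fine edge $e=[a,b]\subset\Gamma$, let $X$ be the edge containing $e$ if
there is one, and the face containing $e$ otherwise. Define
\begin{align}
Pu(e)&=\sum_\mu\zeta_\mu(a)\,(q_\mu^Xu)(a),\nonumber\\
Qu(e)&=\sum_{\mu,\nu}\zeta_\mu(a)\,d\zeta_\nu(e)\,c_\nu(q_\mu^Xu),\nonumber\\
T_Eu(e)&=\chi_E(b)\big(u(e)-Qu(e)\big)+Pu(e)\,d\chi_E(e).\label{T}
\end{align}
Only neighbors on $X$ contribute to $Qu(e)$. If $a$ is a vertex, then
$Pu(e)=0$: the only index with $\zeta_\mu(a)\ne0$ is $\mu=a$, and its potential
vanishes at $a$. The operators $T_E$ have three algebraic properties.

\medskip\noindent
{\bf (P1)} \emph{The values of $T_Eu$ on a face or an edge depend only on the
values of $u$ there. They vanish on the edges other than $E$ and on the faces
not containing $E$.}

This follows from \eqref{T} and the properties of $\chi_E$.

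\medskip\noindent
{\bf (P2)} \emph{If the functionals \eqref{primal} of a face $F$ and of its
edges vanish at $u$, then $\sum_{E\subset F}T_Eu=u$ on $F$.}

Indeed, $Qu=0$ on $F$, and $\sum_E\chi_E(b)=1$ because $b$ is not a vertex. If
$a$ is not a vertex either, then $\sum_Ed\chi_E(e)=0$. Otherwise $Pu(e)=0$.

\medskip\noindent
{\bf (P3)} \emph{For $p\in Z_h(D)$, put $p^\circ=\sum_\mu\zeta_\mu\,(p-c_\mu(p))$.
Then $T_E\nabla p=d(\chi_Ep^\circ)$ on $\partial D$.}

Indeed, $q_\mu^X\nabla p=p-c_\mu(p)$. Hence $P\nabla p(e)=p^\circ(a)$. Since
$\sum_\nu d\zeta_\nu(e)=0$, we also have
$Q\nabla p(e)=\sum_\nu c_\nu(p)\,d\zeta_\nu(e)=d(p-p^\circ)(e)$. Therefore
$$T_E\nabla p(e)=\chi_E(b)\,dp^\circ(e)+p^\circ(a)\,d\chi_E(e)=d(\chi_Ep^\circ)(e).$$

\subsection{Stability for every ratio of the coefficients}

\begin{lemma}\label{stable}
Let $E$ be an edge of a subdomain $D$, let $u\in V_h(D)$ and $\ell\ge0$. There
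is $y\in V_h(D)$ with $y(e)=T_Eu(e)$ for all $e\subset\partial D$ and
\begin{equation}
\|y\|_{(\ell)}^2\ls\Lambda\|u\|_{(\ell)}^2 .
\end{equation}
The constant is independent of $\ell$.
\end{lemma}

\begin{proof}
We scale so that $H=1$. For $\ell\le h$ the norms $\|\cdot\|_{(\ell)}$ are
uniformly equivalent on $V_h(D)$, so we may assume $\ell\ge h$. Write
$u=\nabla p+z$ as in Lemma \ref{regular}. We extend $T_E\nabla p$ and $T_Ez$
separately.

{\bf Step 1}: Extend the gradient part.

By (P3), the function $y_0=\nabla I_h(\chi_Ep^\circ)$ extends $T_E\nabla p$. For
an index $\mu$ with vertex $\vv$, choose a cut-off function $0\le\xi_\mu\le1$
that equals one on $\mathcal N_\mu$ and on the support of $\zeta_\mu$. We can
arrange that it lives at scale $r_\mu$, is supported within distance $O(r_\mu)$
of $\vv$, and satisfies $|\nabla\xi_\mu|\ls1/r_\mu$. Let $S_\mu$ be the union of
the elements meeting its support. Let $D_\mu\supset S_\mu$ be the intersection
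of $\bar D$ with a ball about $\vv$ of radius $\approx r_\mu$, and let
$\bar p_\mu$ be the mean of $p$ on $D_\mu$.

The set $D_\mu$ is convex and shape regular. The Sobolev--Poincar\'e and
H\"older inequalities give
$$\|p-\bar p_\mu\|_{0,D_\mu}^2\ls\|\nabla p\|_{L^{6/5}(D_\mu)}^2
\ls r_\mu\int_{D_\mu}|x-\vv|\,|\nabla p|^2dx .$$
For fixed $x$ and $\vv$, the sum of $|x-\vv|/r_\mu$ over the indices with
$x\in D_\mu$ is bounded by a geometric series. Hence the numbers
$$b_\mu=|p|_{1,S_\mu}^2+r_\mu^{-2}\|p-\bar p_\mu\|_{0,S_\mu}^2$$
satisfy $\sum_\mu b_\mu\ls|p|_{1,D}^2$.

Apply \eqref{edge} to $I_h(\xi_\mu(p-\bar p_\mu))$ on an edge containing
$\mathcal N_\mu$, and use \eqref{prod0}. We obtain
$$r_\mu|c_\mu(p)-\bar p_\mu|^2\ls h\sum_{a\in\mathcal N_\mu}|p(a)-\bar p_\mu|^2
\ls\Lambda b_\mu .$$
Since $|S_\mu|\ls r_\mu^3$ and $|\nabla(\chi_E\zeta_\mu)|\ls1/r_\mu$, another
use of \eqref{prod0} gives
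$|I_h(\chi_E\zeta_\mu(p-c_\mu(p)))|_{1,D}^2\ls\Lambda b_\mu$. As $\curl y_0=0$,
\begin{equation}\label{y0}
\|y_0\|_{(\ell)}^2\ls\Lambda|p|_{1,D}^2\ls\Lambda\|u\|_{0,D}^2 .
\end{equation}

{\bf Step 2}: Estimate the potentials of the regular part.

Let $F\supset E$ be a face of $D$, and put $Z_\mu=\|z_\tau\|_{0,F_\mu}$. By the
definition of the potential, $|q_\mu^Fz|_{1,F_\mu}\le Z_\mu$. We use the scaled
Poincar\'e and trace inequalities on the convex set $F\cap B_\mu$. They show
that, for each neighbor $\nu$ of $\mu$, the number $c_\nu(q_\mu^Fz)$ differs by
$O(Z_\mu)$ from the mean of $q_\mu^Fz$ on this set. This includes $\nu=\mu$, for
which the number is zero. With \eqref{prod0} we conclude that
\begin{equation}\label{pot}
|c_\nu(q_\mu^Fz)|^2+N_{r_\mu}\big(I_h(\zeta_\mu q_\mu^Fz)\big)\ls Z_\mu^2 .
\end{equation}
There are $O(\Lambda)$ indices, and $\varrho\ls r_\mu$ on $F_\mu$. Thus
\eqref{reg1} and \eqref{reg2} imply
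\begin{equation}\label{Z}
\ell\sum_\mu Z_\mu^2\ls\Lambda\ell\|z_\tau\|_{0,F}^2\ls\Lambda\|u\|_{(\ell)}^2,
\qquad
\sum_\mu\frac{Z_\mu^2}{r_\mu}\ls\int_F\frac{|z_\tau|^2}{\varrho}
\ls\|\curl u\|_{0,D}^2 .
\end{equation}

On the edge $E$, let $E_\mu$ be the smallest segment containing $\mathcal N_\nu$
for all neighbors $\nu$ of $\mu$ on $E$. Its length is $O(r_\mu)$, so
$$|c_\nu(q_\mu^Ez)|\le\int_{E_\mu}|z\cdot t|\ls r_\mu^{1/2}\|z\cdot t\|_{0,E_\mu}.$$
If all these neighbors have the same vertex as $\mu$, then
$\varrho\approx r_\mu$ on $E_\mu$. Otherwise $r_\mu\approx1$, which happens for
$O(1)$ indices. The segments $E_\mu$ therefore have bounded overlap. Moreover,
$\zeta_\mu$ is nonzero at $O(r_\mu/h)$ nodes of $E$, and
$|d\zeta_\nu(e)|\ls h/r_\mu$. Using \eqref{reg2}, we get
\begin{equation}\label{QE}
h^{-1}\sum_{e\subset E}Qz(e)^2\ls\sum_\mu\|z\cdot t\|_{0,E_\mu}^2
\ls\Lambda\|\curl u\|_{0,D}^2 .
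\end{equation}

{\bf Step 3}: Extend the regular part.

We construct $y_1,y_2,y_3\in V_h(D)$ whose sum equals $T_Ez$ on $\partial D$.

First, put $y_1(e)=\chi_E(b)z(e)$ for all fine edges of $\bar D$. By
\eqref{prod1}, \eqref{chi} and Lemma \ref{regular},
\begin{equation}\label{y1}
\|y_1\|_{(\ell)}^2\ls\|z\|_{0,D}^2
+\ell^2\big(\|\curl z\|_{0,D}^2+\|\varrho^{-1}z\|_{0,D}^2\big)\ls\|u\|_{(\ell)}^2 .
\end{equation}

Second, on the fine edges inner to either face $F\supset E$ of $D$, we prescribe
\begin{align*}
y_2(e)&=Pz(e)\,d\chi_E(e)-\chi_E(a)\,Qz(e)\\
&=\sum_\mu(\zeta_\mu q_\mu^Fz)(a)\,d\chi_E(e)
-\sum_{\mu,\nu}c_\nu(q_\mu^Fz)\,(\chi_E\zeta_\mu)(a)\,d\zeta_\nu(e),
\end{align*}
and we prescribe $y_2(e)=0$ on the rest of $\partial D$. Each term has the form
$f(a)\,dg(e)$ of Lemma \ref{face}, with $r=r_\mu$. In each case
$N_r(f)\ls Z_\mu^2$, by \eqref{pot} and $N_{r_\mu}(I_h(\chi_E\zeta_\mu))\ls1$.
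Let $y_2$ be the sum of the extensions given by that lemma. By \eqref{Z},
\begin{equation}\label{y2}
\|y_2\|_{(\ell)}^2\ls\sum_{F\supset E}\sum_\mu
\Big(\ell+\frac{\Lambda\ell^2}{r_\mu}\Big)Z_\mu^2\ls\Lambda\|u\|_{(\ell)}^2 .
\end{equation}

Third, put $y_3(e)=-Qz(e)$ for $e\subset E$, and $y_3(e)=-d\chi_E(e)\,Qz(e)$ for
$e$ inner to a face $F\supset E$. All other degrees of freedom of $y_3$ are
zero. On such a face, an index $\mu$ contributes $O((h/r_\mu)^2Z_\mu)$ to each
of $O((r_\mu/h)^2)$ fine edges. By \eqref{dof}, \eqref{QE}, \eqref{Z} and
$h\le r_\mu$,
\begin{equation}\label{y3}
\|y_3\|_{(\ell)}^2\ls\Lambda\ell^2\|\curl u\|_{0,D}^2
+\ell^2\sum_{F\supset E}\sum_\mu\frac{h}{r_\mu^2}Z_\mu^2\ls\Lambda\|u\|_{(\ell)}^2 .
\end{equation}

On the inner edges of these faces, $y_1+y_2+y_3=T_Ez$ because
$\chi_E(a)+d\chi_E(e)=\chi_E(b)$. For $e\subset E$ the identity holds because
$\chi_E(b)=1$, and either $d\chi_E(e)=0$ or $a$ is a vertex and $Pz(e)=0$. On
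the rest of $\partial D$ both sides vanish. Hence $y=y_0+y_1+y_2+y_3$ extends
$T_Eu$, and the estimate follows from \eqref{y0} and \eqref{y1}--\eqref{y3}.
\end{proof}

\subsection{The averaging}

Let $\Wt$ be defined by the constraints \eqref{primal}. For each edge $E$,
including those in $\partial\Omega$, let $W_E$ be the set of $v\in W$ with the
following two properties. First, $v_i=0$ unless $E\subset\partial\Omega_i$.
Second, the degrees of freedom of $v$ on $\Gamma$ vanish except on $E$ and on
the fine edges inner to the faces containing $E$.

For $w\in\Wt$, let $v^E$ be the element of least energy in
\begin{equation}\label{local}
\{v\in W_E:\ [v]_F=T_E[w]_F\ \mbox{ for all interior faces }F\supset E\},
\end{equation}
and define
\begin{equation}\label{average}
\M w=w-\sum_Ev^E .
\end{equation}
We show below that the set \eqref{local} is not empty. One of its elements is
obtained by accumulating the prescribed jumps around $E$. The minimizer is then
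found by one conforming Dirichlet problem on the union of the subdomains
containing $E$.

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $w\in\Wt$ and an edge $E$. On each $\Omega_i$ containing $E$, apply Lemma
\ref{stable} to $w_i$ with $\ell^2=\alpha_i/\beta_i$, and call the result $y_i$.
Put $y_i=0$ on the other subdomains.

By (P1), the degrees of freedom of $y$ vanish on $\partial\Omega$, we have
$y\in W_E$, and $[y]_F=T_E[w]_F$. So $y$ belongs to the set \eqref{local}.
Therefore $v^E$ exists, depends linearly on the jumps across the faces
containing $E$, and satisfies
$$\|v^E\|_a^2\le\|y\|_a^2\ls\Lambda\sum_{i:\,E\subset\partial\Omega_i}
\big(\alpha_i\|\curl w_i\|_{0,\Omega_i}^2+\beta_i\|w_i\|_{0,\Omega_i}^2\big).$$
By minimality, $v^E$ is discrete harmonic.

The functionals \eqref{primal} vanish on each jump $[w]_F$, and $v^E$ has no
jump across a face that does not contain $E$. By (P2), the function
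$\sum_Ev^E$ has the same jumps as $w$. Thus $\M w\in\Wh$, and $\M w=w$ for
$w\in\Wh$. Hence $\M$ is an averaging. It is local because $v^{E'}$ vanishes on
$E$ for $E'\ne E$.

Each subdomain has $O(1)$ edges, so
$$\|w-\M w\|_a^2\ls\sum_E\|v^E\|_a^2\ls\Lambda\|w\|_a^2 .$$
Both bounds now follow from Lemma \ref{abstract}.
\end{proof}

\section{Proof of Theorem \ref{lower1} and Theorem \ref{lower2}}

We scale so that $H=1$, which replaces $\alpha$ by $\alpha/H^2$. By Lemma
\ref{abstract}, it suffices to find $w\in\Wt$ for which
$\|\M w\|_a/\|w\|_a$ is large.

We use two liftings of a function $\phi\in Z_h(E)$. The nodal function
$\tilde\phi$ equals $\phi$ on $E$ and vanishes at all other nodes. The edge
element function $y_\phi$ has the degrees of freedom $d\phi(e)$ for $e\subset E$
and zero elsewhere. On each subdomain $D$, scaling gives
\begin{equation}\label{lift}
\|\nabla\tilde\phi\|_{0,D}^2\ls\|\phi\|_{0,E}^2,\qquad
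\|y_\phi\|_{0,D}^2+h^2\|\curl y_\phi\|_{0,D}^2\ls h^2\|\phi'\|_{0,E}^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower1}]
Let $E\not\subset\partial\Omega$ be an edge of $\Omega_1$. Let $F\supset E$ be a
face of $\Omega_1$, and let $\Omega_2$ be the subdomain on its other side. If
$E$ contains fewer than $m+2$ fine edges, the claim follows from $\kappa\ge1$.
Otherwise we proceed in two steps.

{\bf Step 1}: Choose $w$.

Divide $E$ at nodes into $m+2$ segments of length $\approx1/(m+1)$. The
continuous functions that are linear on these segments and vanish at the
endpoints of $E$ form a space of dimension $m+1$. For $\phi$ in this space, put
$$w_1=y_\phi,\qquad w_i=\nabla\tilde\phi\quad(i\ne1).$$
This function is single-valued on the wire basket, so it satisfies all
constraints attached to edges. It has jumps only across faces of $\Omega_1$.
Thus $w\in\Wt$ amounts to at most $m$ linear conditions, and we can choose
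$\phi\ne0$ satisfying them. By \eqref{iron}, \eqref{lift} and the Friedrichs
inequality on $E$,
\begin{equation}\label{wsmall}
\|w\|_a^2\ls h^2\|\phi'\|_{0,E}^2+h^2\|\phi\|_{0,E}^2\ls h^2\|\phi'\|_{0,E}^2 .
\end{equation}

{\bf Step 2}: Bound the energy of $u=\M w$ from below.

Since $\M$ is of wire basket type, $u\cdot t=\phi'$ on $E$. Write
$u=\nabla p+z$ on $\Omega_2$ by Lemma \ref{regular}. On $E$, the function
$\phi-p$ is a primitive of $z\cdot t$. The trace theorem on $F$ and \eqref{reg2}
give
$$|\phi|_{1/2,E}^2\ls|p|_{1,F}^2+\|z\cdot t\|_{0,E}^2
\ls\|u_\tau\|_{0,F}^2+\Lambda\|\curl u\|_{0,\Omega_2}^2 .$$
As $u$ is conforming, $\|u_\tau\|_{0,F}^2\ls h^{-1}\|u\|_{0,\Omega_1}^2$. Since
$\beta_1=\alpha_2=1$ and $\Lambda\ls h^{-1}$, we obtain
$|\phi|_{1/2,E}^2\ls h^{-1}\|u\|_a^2$. The inverse inequality on the $m+2$
segments yields
$$\|\phi'\|_{0,E}^2\ls(m+1)|\phi|_{1/2,E}^2\ls(m+1)h^{-1}\|u\|_a^2 .$$
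Together with \eqref{wsmall}, this shows $\|w\|_a^2\ls(m+1)h\|\M w\|_a^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower2}]
Let $E=\bar\Omega_1\cap\bar\Omega_2$, let $\vv$ be an endpoint of $E$, and let
$E'$ be another edge of $\Omega_2$ at $\vv$. Put $K=h^{-1/(m+1)}$. Since
$\kappa\ge1$, we may assume that $K$ exceeds a large fixed constant.

{\bf Step 1}: Find a gap between two scales.

Choose nodes on $E$ at distances $s_j\approx K^jh$ from $\vv$, for
$0\le j\le m$, and put $s_{m+1}=1$. Let $\phi_j(x)=(1-|x-\vv|/s_j)_+$ on $E$.
There are numbers $\gamma_0,\dots,\gamma_m$ with $\max_j|\gamma_j|=1$ such that,
for $\phi=\sum_j\gamma_j\phi_j$, all constraints attached to faces and edges of
$\Omega_1$ vanish at $y_\phi$.

Some partial sum satisfies $|\gamma_0+\dots+\gamma_k|\ge1/2$. For this $k$, put
$\phi^-=\sum_{j\le k}\gamma_j\phi_j$ and $\phi^+=\phi-\phi^-$. Summing geometric
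series, we get
\begin{equation}\label{gap}
|\phi^-(\vv)|\ge\tfrac12,\qquad\|\phi^-\|_{0,E}^2\ls s_k,\qquad
\|(\phi^+)'\|_{0,E}^2\ls1/s_{k+1}.
\end{equation}

{\bf Step 2}: Choose $w$ and the coefficients.

Let $\hat w\in\Wh$ have the degrees of freedom of $\nabla\widetilde{\phi^-}$ on
$\bar\Omega_2$ and zero elsewhere. On $\Omega_1$ it equals $y_{\phi^-}$. Put
$$w_1=\hat w-y_\phi=-y_{\phi^+},\qquad w_i=\hat w\quad(i\ne1).$$
Then $w\in\Wt$ by the choice of $\phi$. Take
$$(\alpha_1,\beta_1)=(s_{k+1},\,s_{k+1}/h^2),\qquad\alpha_2=\beta_2=1/s_k .$$
Choose the remaining coefficients so small that the other subdomains contribute
at most $1$ to $\|w\|_a^2$. By \eqref{lift} and \eqref{gap}, $\|w\|_a^2\ls1$.

{\bf Step 3}: Bound the energy of $u=\M w$ from below.

No face containing $E'$ belongs to $\Omega_1$. Since $\M$ is local, $u=\hat w$
on $E'$. Let $g$ be the primitive of $u\cdot t$ along $E'\cup E$ with
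$g(\vv)=\phi^-(\vv)$. It vanishes on $E'$ outside the first fine edge, and hence
on a segment of length $\approx1$.

Apply Lemma \ref{regular} to $u$ on $\Omega_2$. Then $g$ is the sum of $p$ and a
primitive of $z\cdot t$. By \eqref{edge}, \eqref{reg1} and \eqref{reg2}, there
is a constant $c$ with
$$\|g-c\|_{0,E'\cup E}^2\ls\Lambda\big(\|u\|_{0,\Omega_2}^2
+\|\curl u\|_{0,\Omega_2}^2\big)\le\Lambda s_k\|u\|_a^2 .$$
Because $g$ vanishes on the segment above, $c^2$ obeys the same bound. Using
also an inverse inequality in $\Omega_1$, we find
$$\|g\|_{0,E}^2\ls\Lambda s_k\|u\|_a^2,\qquad
\|g'\|_{0,E}^2\ls h^{-2}\|u\|_{0,\Omega_1}^2\le s_{k+1}^{-1}\|u\|_a^2 .$$
Finally, $s_k/s_{k+1}\approx1/K$ and $s_k\ls1/K$, so
$$\tfrac14\le g(\vv)^2\ls\|g\|_{0,E}\|g'\|_{0,E}+\|g\|_{0,E}^2
\ls\Lambda K^{-1/2}\|u\|_a^2 .$$
Hence $\kappa\gtrsim\Lambda^{-1}K^{1/2}$, which is the assertion.
\end{proof}

\end{document}
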